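# Menger boundaries of right-angled buildings via branched spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dymara and Osajda that a thick, locally finite, right-angled hyperbolic building has a universal Menger space as its boundary. The boundary is shown to be a retract of an explicit compactum, built from a sphere by attaching smaller and smaller cells of the top dimension.

**Mathematics Subject Classification (2020):** 20E42, 54F35, 20F67

## Introduction

Take a circle and replace an open arc by several copies of itself, all with the same endpoints. Do the same over a second arc, then over a third, letting the arcs shrink. The boundaries of the two-dimensional buildings studied by Bourdon [Bd] arise in this way, with one arc for each wall of an apartment. In higher dimensions the arcs become round balls in a sphere. These balls overlap in complicated patterns, but their intersections are convex, and this is all one needs to know about them.

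We use this picture to prove the following result of Dymara and Osajda [DO].

**Main Theorem.** *If $X$ is a thick, locally finite, right-angled hyperbolic building of dimension $n\ge2$, then its Gromov boundary $\partial X$ is homeomorphic to the universal Menger space $\mu^{n-1}$.*

The terms have the same meaning as in [DO] and are recalled in section 1. In particular, panels of the same type may have different sizes, the sizes need not be bounded, and no group action is assumed. For $n=2$ and buildings with a uniform lattice there are other approaches, for instance through [KK]. For $n=3,4$ the proof in [DO] is the only published one we know, and recent work such as [MZ] still relies on it. An independent variant of the theorem, due to Dranishnikov and Januszkiewicz, is mentioned in [DO].

Put $m=n-1$. Like [DO], we use Bestvina's theorem [Be]: *a compact metric space is homeomorphic to $\mu^m$ if and only if it is $m$-dimensional, $(m-1)$-connected, locally $(m-1)$-connected, and has the disjoint $m$-disc property.* The local condition says that every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that all maps $S^j\to V$, $j<m$, are null-homotopic in $U$. The disc property says that any two maps from the $m$-disc into the space can be uniformly approximated by maps with disjoint images.

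In section 2 we describe a geodesic ray of $X$ by its direction in an apartment, together with an integer label for each wall it crosses. In section 3 we study the space $Y$ of all directions with arbitrary labels. It retracts, by smaller and smaller moves, onto spaces obtained from $S^m$ by attaching $m$-cells. Spheres of dimension less than $m$ can be pushed off such cells, and this gives the connectedness properties of $Y$. In section 4 we see that $\partial X$ is a retract of $Y$. Corollary 4.2 and Proposition 4.3 then verify Bestvina's conditions.

This route avoids the long steps of [DO]: the analysis of half-space neighbourhoods, the connectedness of halves of spherical buildings, the Morse theory of metric spheres, the induction with nested covers, and the construction of general right-angled buildings. No result of [DO] is used. Besides Bestvina's theorem we quote only standard facts on buildings and two classical theorems of dimension theory.

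Several ingredients have earlier sources. The space $Y$ is a partial product in the sense of Pasynkov [Pa]. Such products are a known way of constructing Menger spaces (see [AR], [CKP]), but we prove everything we need about $Y$. Local connectedness of inverse limits is treated in general in [BN]. Our numbering of chambers is akin to the colourings of [DSS] and to the choices along the root set in [DO, section 4]; the product structure behind it is also exploited in [HP] and [Ca]. The idea of getting disjoint images by always taking one of two distinguished branches comes from [DO, Theorem 4.8]. The contribution here is the retraction of $Y$ onto $\partial X$ and the resulting short proof.

## 1. Background on buildings

For the combinatorial facts below see [AB] and [Ron]; for the metric ones see [D], [GP] and [BH].

Let $P$ be a compact convex polytope in $\mathbf H^n$ with all dihedral angles right. Let $(W,S)$ be the Coxeter system generated by the reflections in its facets, with length function $\ell$. For $T\subseteq S$ we put $W_T=\langle T\rangle$, and for $s\in S$ we put $s^\perp=\{t\in S\setminus\{s\}\mid st=ts\}$. The *tiles* $wP$, $w\in W$, tessellate $\mathbf H^n$. The hyperplanes spanned by their facets are the *walls*; they form a locally finite family.

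Fix $o\in\operatorname{int}P$. For a wall $H$, let $H^+$ be the open half-space bounded by $H$ that does not contain $o$. Put $N(w)=\{H\mid \operatorname{int}(wP)\subseteq H^+\}$.

**(W1)** If $s_1\cdots s_k$ is a reduced word for $w$, then the sequence of tiles $P,s_1P,s_1s_2P,\dots,wP$ crosses each wall of $N(w)$ once and crosses no other wall. In particular $|N(w)|=\ell(w)$.

**(W2)** (Tits) Any two reduced words for $w$ are related by a sequence of moves $st\to ts$ with $t\in s^\perp$.

Let $X$ be a building of type $(W,S)$. The equivalence classes of the $s$-adjacency relation $\sim_s$ on chambers are the *$s$-panels*. We assume that every panel is finite (*local finiteness*) and has at least three chambers (*thickness*). Fix a chamber $B$, and let $\pi(c)\in W$ be the Weyl distance from $B$ to $c$. We call $\pi$ the *folding map* and say that $c$ lies *over* $\pi(c)$. The gallery distance from $B$ to $c$ is $d(B,c)=\ell(\pi(c))$, so only finitely many chambers lie over each element of $W$.

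**(F1)** A residue $R$ of type $T$ contains a unique chamber $g$ nearest to $B$, its *gate*, and $d(B,c)=d(B,g)+d(g,c)$ for all $c\in R$. Moreover, $\pi(R)$ is a coset of $W_T$ whose unique shortest element is $\pi(g)$.

**(F2)** The type of a minimal gallery from $B$ to $c$ is a reduced word for $\pi(c)$. Each reduced word for $\pi(c)$ is the type of exactly one such gallery.

**(F3)** If $T,T'\subseteq S$ are disjoint and commute elementwise, then a residue of type $T\cup T'$ is, as a chamber system, the product of the $T$-residue and the $T'$-residue of any of its chambers ([Ron, Theorem 3.10]).

By (F1), if the gate of an $s$-panel lies over $w$, then its other chambers lie over $ws$, and $\ell(ws)=\ell(w)+1$. We call these the *upper* chambers of the panel. We say that the panel lies *over* the wall separating $wP$ from $wsP$.

We also write $X$ for the geometric realisation, in which each chamber is a copy of $P$ and $s$-adjacent chambers share their facet of type $s$. It is a proper CAT$(-1)$ space. The chambers form a locally finite closed cover of $X$, and those containing a given point form a residue. The folding map induces a 1-Lipschitz map $\pi\colon X\to\mathbf H^n$, which is an isometry on each apartment containing $B$. Hence $d(x_0,z)=d(o,\pi(z))$ for all $z\in X$, where $x_0$ is the point over $o$.

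The boundary $\partial X$ is the space of geodesic rays issuing from $x_0$, with the topology of uniform convergence on compact sets. It is compact and metrizable, and we fix a metric on it. Let $\Sigma\cong S^m$ be the sphere of directions at $o$, with the angular metric, and let $\gamma_x$ be the ray from $o$ in the direction $x$. For $\xi\in\partial X$ the path $\pi\circ\xi$ is a ray $\gamma_x$. This defines a continuous map $\partial\pi\colon\partial X\to\Sigma$, $\partial\pi(\xi)=x$.

Since $o$ lies on no wall, $\gamma_x$ meets each wall at most once. Thus $\gamma_x(t)$ is interior to a tile for all $t$ outside a discrete set; we call such times *generic*. Put
$$D_H=\{x\in\Sigma\mid \gamma_x \text{ meets } H^+\}.$$

**Lemma 1.1.** *Each $D_H$ is an open round ball smaller than a hemisphere. For every $\epsilon>0$, only finitely many of these balls have diameter greater than $\epsilon$. Every point of $\Sigma$ lies in infinitely many of them.*

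*Proof.* The set $D_H$ is an open ball whose radius $\theta$ satisfies $\cos\theta=\tanh d(o,H)$. As the walls are locally finite, the first two claims follow. Since $P$ is compact, $\gamma_x$ passes through the interiors of tiles $wP$ with $\ell(w)$ arbitrarily large. For each such tile, $x\in D_H$ for all $\ell(w)$ walls $H\in N(w)$. $\diamond$

## 2. Labels

The aim of this section is Proposition 2.5, which gives coordinates on $\partial X$. Right angles play no role after this section.

### 2.1. Labels of chambers

For a panel $\tau$ put $q(\tau)=|\tau|-2$. By thickness, $q(\tau)\ge1$.

**Lemma 2.1.** *a) The upper chambers of each panel $\tau$ can be numbered $0,1,\dots,q(\tau)$ so that the following holds. If $t\in s^\perp$, $c\sim_tc'$, and $c$ is upper in its $s$-panel, then so is $c'$, the two $s$-panels have the same size, and $c,c'$ have the same number in them.*

*b) For each wall $H$, the panels over $H$ have bounded size.*

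*Proof.* a) Every $s$-panel lies in a unique residue $R$ of type $\{s\}\cup s^\perp$. Let $g$ be the gate of $R$. By (F3), $R=\tau\times R'$, where $\tau$ is the $s$-panel of $g$ and $R'$ is its $s^\perp$-residue. The $s$-panels in $R$ are the sets $\tau\times\{v\}$, and by (F1) the gate of $\tau\times\{v\}$ is $(g,v)$. Number $\tau\setminus\{g\}$ arbitrarily, and give $(u,v)$ the number of $u$. For $t\in s^\perp$, $t$-adjacent chambers have the same first coordinate, so this numbering works.

b) The facets of tiles that lie in $H$ tessellate $H$. Any two of them are therefore joined by a chain of such facets, in which consecutive members share a face of codimension two in $\mathbf H^n$. The four tiles around that face form a coset of some $W_{\{s,t\}}$ with $t\in s^\perp$. The two facets lie opposite each other around the face, so they have the same type.

It follows that all facets in $H$ have one type $s$, and that the tiles containing them belong to one coset of $W_{\{s\}\cup s^\perp}$. By (F1), each panel over $H$ lies in a residue $R$ as in a), whose gate is over the shortest element of this coset. There are finitely many such residues, and in each of them all $s$-panels have the same size. $\diamond$

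Fix such a numbering. Let $q_H$ be the maximum of $q(\tau)$ over the panels $\tau$ over $H$, and let
$$A=\prod_H\{0,1,\dots,q_H\},$$
with the (compact) product topology.

Let $c$ be a chamber and let $H\in N(\pi(c))$. By (F2) and (W1), a minimal gallery from $B$ to $c$ makes exactly one step in a panel $\tau$ over $H$. This step leads from the gate of $\tau$ to an upper chamber. Let $\lambda_H(c)$ be the number of that upper chamber, and put $\kappa_H(c)=q(\tau)$.

**Lemma 2.2.** *The integers $\lambda_H(c)$ and $\kappa_H(c)$ do not depend on the gallery.*

*Proof.* By (W2), (F2) and (F3), it suffices to compare two minimal galleries that differ by a move
$$c_0\sim_sc_1\sim_tc_2\quad\longrightarrow\quad c_0\sim_tc_1'\sim_sc_2,\qquad t\in s^\perp .$$
Put $w=\pi(c_0)$. The two $s$-steps are made over the same wall, because $wsw^{-1}=(wt)s(wt)^{-1}$. They enter the $t$-adjacent chambers $c_1$ and $c_2$. By Lemma 2.1 a), they give the same number and the same panel size. Likewise, the two $t$-steps are made over one wall and enter the $s$-adjacent chambers $c_2$ and $c_1'$. $\diamond$

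A minimal gallery from $B$ to the gate of a panel extends to a minimal gallery to any of its upper chambers. Hence:

**(∗)** If $g$ is the gate of a panel, $c$ is an upper chamber of that panel, and $H\in N(\pi(g))$, then $\lambda_H(c)=\lambda_H(g)$ and $\kappa_H(c)=\kappa_H(g)$.

**Lemma 2.3.** *For $a\in A$ and $w\in W$ there is exactly one chamber $c=\sigma_a(w)$ over $w$ such that*
$$\lambda_H(c)=\min\{a_H,\kappa_H(c)\}\quad\text{for all }H\in N(w).$$
*It depends only on $w$ and on the $a_H$ with $H\in N(w)$. Moreover, $\sigma_a(w)\sim_s\sigma_a(ws)$ for all $s\in S$.*

*Proof.* We use induction on length, starting with $\sigma_a(1)=B$. Suppose that $\ell(ws)=\ell(w)+1$, so that $N(ws)=N(w)\cup\{H\}$ for some wall $H$. The chambers over $ws$ are exactly the upper chambers of the $s$-panels $\tau$ whose gates lie over $w$. By (∗), such a chamber satisfies the condition if and only if the gate of $\tau$ is $\sigma_a(w)$ and its own number in $\tau$ is $\min\{a_H,q(\tau)\}$. Exactly one chamber does so, and all the claims follow. $\diamond$

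### 2.2. Labels of rays

Since $\sigma_a$ preserves adjacency, it induces a map $\sigma_a\colon\mathbf H^n\to X$ that sends each tile $wP$ isometrically onto the chamber $\sigma_a(w)$. This map is 1-Lipschitz, and $\pi\circ\sigma_a=\mathrm{id}$. It is therefore an isometric embedding, and it sends $o$ to $x_0$. We define
$$F\colon\Sigma\times A\to\partial X,\qquad F(x,a)=\sigma_a\circ\gamma_x .$$
Note that $\partial\pi(F(x,a))=x$. The map $F$ is continuous, because the restriction of $\sigma_a$ to a bounded set depends on only finitely many coordinates of $a$.

**Lemma 2.4.** *There is a locally constant function $\lambda_H$ on $\pi^{-1}(H^+)\subseteq X$ such that $\lambda_H(z)=\lambda_H(c)$ for every chamber $c$ containing $z$.*

*Proof.* Let $z\in\pi^{-1}(H^+)$. The chambers containing $z$ form a residue, and $H\in N(\pi(c))$ for each of them. By (∗), $\lambda_H$ is constant on each panel of this residue, hence on the whole residue. So $\lambda_H(z)$ is well defined. All points close enough to $z$ lie in chambers containing $z$, which gives local constancy. $\diamond$

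Let $\xi\in\partial X$. If $\partial\pi(\xi)\in D_H$, then the times $t$ with $\xi(t)\in\pi^{-1}(H^+)$ form an interval $(t_0,\infty)$, and $\lambda_H(\xi(t))$ is constant on it. Denote this value by $\lambda_H(\xi)$. By Lemma 2.4, applied at one such point $\xi(t)$, it is a locally constant function of $\xi$ on the open set $(\partial\pi)^{-1}(D_H)$. If $\partial\pi(\xi)\notin D_H$, put $\lambda_H(\xi)=0$. We obtain an element $\lambda(\xi)\in A$.

**Proposition 2.5.**

*a) The ray $F(x,a)$ depends only on $x$ and on the $a_H$ with $x\in D_H$.*

*b) $F(\partial\pi(\xi),\lambda(\xi))=\xi$ for every $\xi\in\partial X$.*

*c) If $x\in D_H$ and $a_H\in\{0,1\}$, then $\lambda_H(F(x,a))=a_H$.*

*Proof.* A ray is determined by its values at generic times. Let $t$ be generic for $\gamma_x$, and let $\gamma_x(t)\in\operatorname{int}(wP)$.

a) We have $x\in D_H$ for all $H\in N(w)$. Now apply Lemma 2.3.

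b) Take $x=\partial\pi(\xi)$, and let $c$ be the chamber containing $\xi(t)$. For $H\in N(w)$ we have $\lambda_H(\xi)=\lambda_H(c)\le\kappa_H(c)$. By the uniqueness in Lemma 2.3, $c=\sigma_{\lambda(\xi)}(w)$. Hence $\xi(t)=\sigma_{\lambda(\xi)}(\gamma_x(t))$.

c) Take $t$ so large that $H\in N(w)$, and put $c=\sigma_a(w)$. Then $\lambda_H(F(x,a))=\min\{a_H,\kappa_H(c)\}$, and $\kappa_H(c)\ge1$ by thickness. $\diamond$

## 3. Branched spheres

In this section the building does not appear. Enumerate the walls as $H_1,H_2,\dots$ in any order, and write $D_i,q_i,a_i$ for $D_{H_i},q_{H_i},a_{H_i}$. Put
$$\delta_i=\operatorname{diam}D_i,\qquad\epsilon_k=\sup_{i>k}\delta_i\quad(k\ge0).$$
By Lemma 1.1, $\epsilon_k\to0$. Let $\rho_i(x)=d(x,\Sigma\setminus D_i)/q_i$. For $(x,a)\in\Sigma\times A$ put
$$[x,a]=\bigl(x;\,a_1\rho_1(x),\,a_2\rho_2(x),\dots\bigr)\in\Sigma\times\ell^\infty ,$$
where $\Sigma\times\ell^\infty$ carries the maximum metric. Let $Y$ be the set of all the points $[x,a]$, and let $p\colon Y\to\Sigma$ be the projection.

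The coordinate $a_i\rho_i(x)$ lies in $[0,\delta_i]$, so the map $(x,a)\mapsto[x,a]$ is continuous. Hence $Y$ is compact, and this map is a quotient map. We have $[x,a]=[x,b]$ exactly when $a_i=b_i$ for all $i$ with $x\in D_i$. In particular, each point of $Y$ has a unique *reduced form* $[x,a]$, in which $a_i=0$ whenever $x\notin D_i$.

For $k\ge0$ define continuous maps $r_k,r_k'\colon Y\to Y$ by
$$r_k[x,a]=[x,(a_1,\dots,a_k,0,0,\dots)],\qquad r_k'[x,a]=[x,(a_1,\dots,a_k,1,1,\dots)].$$
Both commute with $p$ and move points by at most $\epsilon_k$. The map $r_k$ is a retraction onto a compact set $Y_k$. We have $Y_0\cong\Sigma$, $Y_{k-1}\subseteq Y_k$, and $r_{k-1}r_k=r_{k-1}$.

**Lemma 3.1.** *If $C\subseteq Y$ is connected, then $\operatorname{diam}C=\operatorname{diam}p(C)$.*

*Proof.* Put $\delta=\operatorname{diam}p(C)$. We check that each coordinate $a_i\rho_i(x)$ varies by at most $\delta$ on $C$. If $p(C)\subseteq D_i$, then $a_i$ is a continuous integer-valued function on $C$, hence constant, and $a_i\rho_i$ is a 1-Lipschitz function of $x$. Otherwise $p(C)$ meets $\Sigma\setminus D_i$, and the coordinate takes values in $[0,\delta]$. $\diamond$

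**Lemma 3.2.** *For $k\ge1$, the space $Y_k$ is obtained from $Y_{k-1}$ by finitely many steps $Z\mapsto Z\cup E$, where $E$ is a closed $m$-ball, $E\cap Z=\partial E$, and $p(E)\subseteq\overline{D_k}$. Each $Y_k$ is locally contractible.*

*Proof.* Consider the finitely many $a\in A$ such that $a_k\ne0$, $a_i=0$ for $i>k$, and the set
$$U_a=\bigcap_{i:\,a_i\ne0}D_i$$
is non-empty. Central projection of the hemisphere concentric with $D_k$ turns $U_a$ into a bounded open convex subset of $\mathbf R^m$. Hence $E_a=\{[x,a]\mid x\in\overline{U_a}\}$ is a closed $m$-ball lying over $\overline{D_k}$.

The open ball $E_a\setminus\partial E_a$ consists of all points whose reduced form has second entry $a$. These open balls therefore partition $Y_k\setminus Y_{k-1}$. If $x\in\partial U_a$, then $x\notin D_i$ for some $i$ with $a_i\ne0$. So $[x,a]$ lies either in $Y_{k-1}$ or in some $E_b$, where $b$ has fewer non-zero terms than $a$. It remains to add the balls in increasing order of the number of non-zero terms.

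The sphere $Y_0$ is locally contractible, and each step preserves this property. Indeed, points of $E\setminus Z$ have Euclidean neighbourhoods. The radial deformation of $(Z\cup E)\setminus\{\text{centre of }E\}$ onto $Z$ fixes each $z\in Z$. It thus carries a small neighbourhood of $z$, along small paths, into a small neighbourhood of $z$ in $Z$, where it can be contracted. $\diamond$

We now need two theorems on compact metric spaces ([HW, Theorems VI 4 and VI 7]).

**(D1)** If $\dim K\le m-1$, then every map from a closed subset of $K$ to $S^{m-1}$ extends over $K$.

**(D2)** If all non-empty fibres of a map $K\to L$ are zero-dimensional, then $\dim K\le\dim L$.

**Lemma 3.3.** *Let $f\colon S^j\to Y$ be a map, with $j<m$, and let $k\ge0$. There is a homotopy from $f$ to $r_kf$ that stays within distance $2\epsilon_k$ of $f$.*

*Proof.* First let $Z\mapsto Z\cup E$ be a step as in Lemma 3.2, and let $g\colon S^j\to Z\cup E$ be a map. By (D1), the restriction of $g$ to $g^{-1}(\partial E)$ extends to a map $g^{-1}(E)\to\partial E$. On $g^{-1}(E)$, join $g$ to this extension by the straight-line homotopy in the ball $E$. On $g^{-1}(Z)$, keep $g$ fixed. This deforms $g$ into $Z$, and the points that move stay in $E$.

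Now fix $i\ge1$. Starting from $r_if$, do this for the balls of $Y_i$ in reverse order. We get a homotopy $h$ from $r_if$ to a map $g\colon S^j\to Y_{i-1}$, in which the track of each point is constant or lies over $\overline{D_i}$. The homotopy $r_{i-1}h$ leads from $r_{i-1}f$ to the same map $g$, and has the same projection to $\Sigma$ as $h$.

Let $h_i$ be $h$ followed by the reverse of $r_{i-1}h$. It is a homotopy from $r_if$ to $r_{i-1}f$. By Lemma 3.1, its tracks have diameter at most $\delta_i$. So $h_i$ stays within $\epsilon_i+\delta_i\le2\epsilon_{i-1}$ of $f$.

Finally, run $h_i$ during the time interval $[\frac1{i+1},\frac1i]$ for every $i>k$, and take $f$ at time $0$. Since $\epsilon_i\to0$, the result is continuous. It is the required homotopy. $\diamond$

**Proposition 3.4.** *The space $Y$ is $(m-1)$-connected, locally $(m-1)$-connected, and of dimension at most $m$.*

*Proof.* Let $j<m$. By Lemma 3.3 with $k=0$, every map $S^j\to Y$ is homotopic to a map into $Y_0\cong S^m$, and so is null-homotopic.

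Let $y\in Y$ and $\eta>0$, and write $O(r)$ for the open $r$-ball about $y$. Choose $k$ with $\epsilon_k<\eta$, so that $r_k(y)\in O(\eta)$. By Lemma 3.2, $r_k(y)$ has a neighbourhood $V$ in $Y_k$ that can be contracted within $O(\eta)$. Let $f$ map $S^j$ into the neighbourhood $O(\eta)\cap r_k^{-1}(V)$ of $y$. By Lemma 3.3, $f$ is homotopic within $O(3\eta)$ to the map $r_kf\colon S^j\to V$. Hence $f$ is null-homotopic in $O(3\eta)$.

By Lemma 3.1, the fibres of $p$ are totally disconnected. Being compact, they are zero-dimensional, and (D2) gives $\dim Y\le m$. $\diamond$

## 4. The boundary

We now transfer the properties of $Y$ to $\partial X$.

**Proposition 4.1.** *The formulas*
$$\Phi[x,a]=F(x,a),\qquad\Psi(\xi)=[\partial\pi(\xi),\lambda(\xi)]$$
*define continuous maps $\Phi\colon Y\to\partial X$ and $\Psi\colon\partial X\to Y$, and $\Phi\Psi=\mathrm{id}$.*

*Proof.* By Proposition 2.5 a), the continuous map $F$ factors through the quotient $Y$. So $\Phi$ is well defined and continuous.

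The coordinate $\lambda_{H_i}(\xi)\,\rho_i(\partial\pi(\xi))$ of $\Psi$ is continuous on the open set $(\partial\pi)^{-1}(D_i)$, where $\lambda_{H_i}$ is locally constant. It is continuous at the remaining points too, since it is bounded by the continuous function $q_i\,\rho_i\circ\partial\pi$, which vanishes there. These coordinates tend to $0$ uniformly as $i\to\infty$, so $\Psi$ is continuous.

The identity $\Phi\Psi=\mathrm{id}$ is Proposition 2.5 b). $\diamond$

**Corollary 4.2.** *The compactum $\partial X$ is $m$-dimensional, $(m-1)$-connected and locally $(m-1)$-connected.*

*Proof.* The map $\Psi$ embeds $\partial X$ in $Y$, and $x\mapsto F(x,0)$ embeds $\Sigma$ in $\partial X$. Hence $\dim\partial X=m$.

Let $f\colon S^j\to\partial X$ with $j<m$. By Proposition 3.4, $\Psi f$ is null-homotopic in $Y$. Applying $\Phi$, we get a null-homotopy of $f$. If $U$ is a neighbourhood of $\xi$ and the image of $f$ is close enough to $\xi$, then the null-homotopy of $\Psi f$ can be chosen in $\Phi^{-1}(U)$. That of $f$ then lies in $U$. $\diamond$

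**Proposition 4.3.** *The maps $\phi_k=\Phi r_k\Psi$ and $\phi_k'=\Phi r_k'\Psi$ have disjoint images for every $k$, and both converge uniformly to the identity of $\partial X$. Consequently, $\partial X$ has the disjoint $m$-disc property.*

*Proof.* The convergence holds because $r_k$ and $r_k'$ converge uniformly to the identity, $\Phi$ is uniformly continuous, and $\Phi\Psi=\mathrm{id}$.

Suppose that $\xi$ lies in both images, and put $x=\partial\pi(\xi)$. Then $\xi=F(x,a)=F(x,a')$, where $a_i=0$ and $a_i'=1$ for all $i>k$. By Lemma 1.1, $x\in D_i$ for some $i>k$. By Proposition 2.5 c), $\lambda_{H_i}(\xi)$ equals both $0$ and $1$, a contradiction.

Given maps $f,g$ from the $m$-disc to $\partial X$, the maps $\phi_kf$ and $\phi_k'g$ with $k$ large are the required approximations. $\diamond$

*Proof of the Main Theorem.* By Corollary 4.2 and Proposition 4.3, $\partial X$ satisfies all the conditions of Bestvina's theorem with $m=n-1$. $\diamond$

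**Remark.** Suppose that the size of a panel depends only on its type. Then $\kappa_H(c)=q_H$ always, and the proof of Proposition 2.5 c) gives $\Psi\Phi=\mathrm{id}$. In this case $\partial X$ is the branched sphere $Y$ itself.
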